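\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\setlist[enumerate,2]{label={\textup{(\alph*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{citedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\pe{\mathbb P}
\newcommand\ce{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\II{\mathcal I}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\Sym}{Sym}
\let\epsilon\varepsilon

\begin{document}

\title[Defective secant varieties of $\pe^m\times\pe^n$ embedded by $\OO(1,2)$]{Secant varieties of $\pe^m\times\pe^n$ embedded by $\OO(1,2)$: a proof of the Abo--Brambilla conjecture}
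\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N07; Secondary 14C20, 15A69}
\keywords{Secant varieties, Segre-Veronese varieties, systems of quadrics, generic rank}

\begin{abstract}
We classify, for all $m$ and $n$, the defective secant varieties of $\pe^m\times\pe^n$ embedded by $\OO(1,2)$. The list is the one conjectured by Abo and Brambilla. In particular, we determine how many squares of linear forms are needed to express any number of general quadratic forms simultaneously. The proof splits the first factor at a ratio given by a Farey neighbour, transfers the few surplus conditions from one part to the other, and absorbs them by specializing to a subspace of codimension two. No computer calculations are needed beyond the previously known cases $m\leq2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How many squares of linear forms does it take to span $m+1$ general quadratic forms in $n+1$ variables? This question goes back at least to Toeplitz \cite{toeplitz}, who found in 1877 that counting parameters gives the wrong answer for three quadrics in four variables. In modern terms, it asks for the generic rank of partially symmetric tensors in $\ce^{m+1}\otimes\Sym^2\ce^{n+1}$. More generally, one wants the dimensions of the secant varieties $\sigma_s(X_{m,n})$, where $X_{m,n}$ denotes $\pe^m\times\pe^n$ embedded by $\OO(1,2)$.

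For Veronese varieties, the corresponding problem was solved by Alexander and Hirschowitz \cite{ah95}. For Segre-Veronese varieties with all degrees at least three, it was solved by Galuppi and Oneto \cite{go}, Ballico \cite{ballico}, and Abo, Brambilla, Galuppi and Oneto \cite{abgo}. Inductions on the degree are of little use in bidegree $(1,2)$, since they lead to matrices, whose secant varieties are almost all defective.

Three kinds of defects of $X_{m,n}$ are known. They are the unbalanced cases of Catalisano, Geramita and Gimigliano \cite{cgg}, the series extending the example of Toeplitz \cite{ottaviani}, and the case of five quadrics in $\pe^3$ \cite{cc}. Abo and Brambilla conjectured that there are no others \cite[Section 5]{ab}. They proved this for $m\leq2$ \cite[Corollary 1.4]{ab}, and they proved non-defectivity for $2s\leq(m+1)(n-m+2)$ \cite[Theorem 3.13]{ab}. Abo \cite{abo} settled $m=n$ and $m=n+1$. The closest predecessor of this paper is the following computer-assisted result of Dole\v z\'alek and Ken.

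\begin{citedtheorem}[{\cite[Theorem 1.1]{dk}}]
Let $m\geq3$. Assume $n\geq m^3-m-3$ if $m$ is even and $n$ is odd, and $n\geq\ceil{(m^3-2m-5)/2}$ otherwise. Then no secant variety of $X_{m,n}$ is defective.
\end{citedtheorem}

We prove the conjecture in full.

\begin{theorem}\label{thm:main}
Let $m,n,s\geq1$. Then $\sigma_s(X_{m,n})$ is defective if and only if one of the following holds:
\begin{enumerate}
\item $\binom{n+2}2-n<s<\min\left\{m+1,\binom{n+2}2\right\}$;
\item $(m,n,s)=(2,2i+1,3i+2)$ for some $i\geq1$;
\item $(m,n,s)=(4,3,6)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:rank}
The generic partially symmetric rank in $\ce^{m+1}\otimes\Sym^2\ce^{n+1}$ is
\[
\begin{cases}
\min\left\{m+1,\binom{n+2}2\right\}, & \text{if $m>\binom{n+2}2-n$,}\\[2pt]
3(n+1)/2, & \text{if $m=2$ and $n\geq3$ is odd,}\\[2pt]
\ceil{(m+1)\binom{n+2}2/(m+n+1)}, & \text{otherwise.}
\end{cases}
\]
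\end{cor}

There is also a consequence for uniqueness. By Massarenti and Mella \cite[Theorem 1.5]{mm}, a general point of $\sigma_s(X)$ has a unique decomposition if $X$ has non-degenerate Gauss map and $\dim\sigma_{s+1}(X)=(s+1)(\dim X+1)-1$. Hence a general partially symmetric tensor of rank $s$ is identifiable whenever $(s+1)(m+n+1)\leq(m+1)\binom{n+2}2$ and $(m,n,s+1)$ is not listed in Theorem~\ref{thm:main}.

We start from the two reductions used in \cite{ab}. One splits the vector space of the first factor, following Abo, Ottaviani and Peterson \cite{aop}. The other specializes points to a subspace of codimension two in the second factor; it is modelled on the work of Brambilla and Ottaviani \cite{bo}, as are the inductants of \cite{dk}. Each reduction works only if the conditions can be divided between two smaller problems without overloading just one of them. Near the generic rank this often fails.

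We make both reductions adjustable in steps of a single condition. In the splitting, two points whose first coordinates collide move one condition from one part to the other. In the specialization, conditions are moved onto the subspace by placing points on lines that meet it, or by letting points approach it, as in the differential Horace method \cite{ah00}. This second adjustment needs a supply of whole fibres $\pe^m\times\{p\}$ among the base conditions, and the splitting creates such fibres. If the splitting ratio is a Farey neighbour of $s/(m+1)$, or twice such a neighbour in unreduced form, then so few conditions are moved that the specialization can absorb all of them.

The paper is organized as follows. Section~\ref{sec:prelim} introduces the configurations we work with and the arithmetic of the splitting. Section~\ref{sec:reductions} contains the geometric reductions. Section~\ref{sec:strategy} assembles them into an induction.

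\section{Preliminaries}\label{sec:prelim}

\subsection{Secant varieties and systems of quadrics}

Let $U$ and $V$ be complex vector spaces of dimensions $a=m+1$ and $b=n+1$. The letter $n$ always stands for $b-1$, and $\mu^+$ stands for $\max\{0,\mu\}$. We view a form of bidegree $(1,2)$ as a linear map $x\mapsto h_x$ from $U$ to the symmetric bilinear forms on $V$. We impose two kinds of conditions on $h$.
\begin{itemize}
\item A \emph{fibre} over $p\in V$ requires $h_{x'}(p,p)=0$ for all $x'\in U$.
\item A \emph{double point} at $(x,p)$ requires the same, and also $h_x(p,\cdot)=0$.
\end{itemize}
By Terracini's lemma, the codimension of $\sigma_s(X_{m,n})$ is the dimension of the space of forms with $s$ general double points. The secant variety is \emph{defective} if this exceeds $\bigl(a\binom{b+1}2-s(a+n)\bigr)^+$.

\begin{definition}
The \emph{configuration} $Z=Z(a,b,s,f;k)$ consists of $s$ double points and $f$ fibres, chosen generally subject to the following.
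\begin{itemize}
\item If $k>0$, then $2k$ of the double points form $k$ \emph{twins}, that is, pairs $(x,p)$, $(x,p')$ with the same first coordinate.
\item If $k<0$, then $2|k|$ of the fibres form $|k|$ \emph{chords}. A chord is a pair of fibres, over $p$ and $p'$, together with the additional condition $h_\xi(p,p')=0$ for a general $\xi\in U$ of its own.
\end{itemize}
If $k=0$, we call $Z$ \emph{plain} and omit $k$. We write $\II_Z$ for the space of forms satisfying the conditions of $Z$, and we put
\[
u=\binom{b+1}2-s-f,\qquad v=au-sn+k,\qquad d=2s-a(b+2-a).
\]
\end{definition}

The two points of a twin share the condition $h_x(p,p')=0$. Thus $\dim\II_Z\geq v^+$ in all cases, and we call $Z$ \emph{non-defective} if equality holds. By semicontinuity, it suffices to prove the opposite inequality for a special position of the data. We call $v$ the \emph{virtual dimension} and $d$ the \emph{excess}. They are related by
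\begin{equation}\label{eq:v}
v=3\binom a3-\frac{d(a+b-1)}2-af+k.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $Z=Z(a,b,s,f)$ be plain.
\begin{enumerate}
\item If $v\geq a$ and $Z(a,b,s,f+1)$ is non-defective, then so is $Z$. The same holds if $v\leq-n$ and $Z(a,b,s-1,f+1)$ is non-defective.
\item If $s\leq a$, then $\dim\II_Z=(a-s)u^++s(u-n)^+$. In particular, $Z$ is then non-defective if $s=a$ or $u\geq n$. If $s\geq a$ and $u\leq n$, then $\II_Z=0$.
\item If $a=2$ and $s\geq b$, then $\II_Z=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. For (ii), extend $x_1,\dots,x_s$ to a basis of $U$; the conditions then concern each $h_{x_i}$ separately. In (iii), the linear form $x\mapsto h_x(p_i,p_j)$ vanishes at $x_i$ and $x_j$, so it is zero, and the $p_i$ span $V$.
\end{proof}

\subsection{Arithmetic considerations}

The following situation will remain once the direct reductions are exhausted.

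\begin{definition}\label{def:hard}
A plain configuration is \emph{hard} if $6\leq a\leq b$, $b\geq7$, $s>2a$, $\gcd(a,s)=1$, $d>a$, and
\begin{equation}\label{eq:hard}
d(a+b-3)\leq a^2(a-3).
\end{equation}
\end{definition}

Put $\omega=d/a$, $\lambda=a-\omega$ and $q=\floor{s/a}$. Then $2s/a=b+2-\lambda$. From \eqref{eq:hard} and $b\geq a$ we get
\begin{equation}\label{eq:lambda}
\omega b\leq(a-3)\lambda,\qquad \omega<\frac a2-\frac34,\qquad \lambda>\frac a2+\frac34 .
\end{equation}

\begin{lemma}\label{lem:farey}
For a hard configuration, we can write $a=a'+a''$ and $s=s'+s''$ with $a',a''\geq2$, $s'>qa'$, $s''\geq qa''$ and
\[
\delta:=as'-a's\in\{1,2\}.
\]
Here $\delta=2$ only if $s\equiv-1\pmod a$ and $a'=2$, or $s\equiv1\pmod a$ and $a''=2$. Every integer $\kappa$ with $0\leq\kappa\leq\delta n/a$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\leq q-2+\delta,\qquad s'\geq a'+\kappa+\max\{\kappa,a'-1\}.
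\end{equation}
\end{lemma}
\begin{proof}
If $s\not\equiv\pm1$, choose $2\leq a'\leq a-2$ with $a's\equiv-1\pmod a$. In the two other cases, take the stated value of $a'$, for which $a's\equiv-2$. Put $s'=(a's+\delta)/a$. The lower bounds on $s'$ and $s''$ follow from $s\geq qa+1$.

Since $\omega>1$, we have $2q+2>b+3-a$, that is, $n\leq a+2q-3$. Hence $\kappa\leq\delta+(2q-3)/3<\delta+q-1$, which is the first inequality in \eqref{eq:kappa}. It gives $s'\geq qa'+1\geq2a'+\kappa-1$. It also gives $s'-a'>(q-1)a'\geq2\kappa$, unless $\delta=a'=2$. In that case $s'=2q+2\geq a'+2\kappa$.
\end{proof}

Let $(a_1,s_1)$ be one of the parts $(a',s')$, $(a'',s'')$, and let $(a_2,s_2)$ be the other one. With $b$ unchanged, the excess of the first is
\begin{equation}\label{eq:d1}
d_1=a_1\zeta\pm\frac{2\delta}a,\qquad\text{where }\zeta=\omega-a_2=a_1-\lambda .
\end{equation}
The sign is $+$ for $(a',s')$ and $-$ for $(a'',s'')$. As $\lambda>15/4$, and as $a_1=3$ forces $\delta=1$, we obtain
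\begin{equation}\label{eq:small}
a_1\leq3\quad\Longrightarrow\quad d_1\leq-2\ \text{ for }(a',s'),\qquad d_1\leq-3\ \text{ for }(a'',s'').
\end{equation}

\section{Reductions of configurations}\label{sec:reductions}

\subsection{Splitting the first factor}

For $\kappa=0$, the next lemma is the splitting theorem of \cite[Section 2]{ab}.

\begin{lemma}\label{lem:split}
Let $Z=Z(a,b,s,f)$, $a=a'+a''$, $s=s'+s''$ and $0\leq2\kappa\leq s'$. Put
\[
Z'=Z(a',b,s',f+s'';\kappa),\qquad Z''=Z(a'',b,s'',f+s';-\kappa).
\]
If $Z'$ and $Z''$ are non-defective, and their virtual dimensions are both $\geq0$ or both $\leq0$, then $Z$ is non-defective.
\end{lemma}
\begin{proof}
Write $U=U'\oplus U''$. Take the first coordinates of $s''$ double points in $U''$ and those of the other $s'$ in $U'$, except that $\kappa$ pairs of the latter are placed at $(x,p)$ and $(x+\epsilon\xi,p')$ with $x\in U'$, $\xi\in U''$. Both $h_x(p,p')$ and $h_{x+\epsilon\xi}(p,p')$ vanish, so $h_\xi(p,p')=0$ if $\epsilon\neq0$. Add these equations to the system and let $\epsilon\to0$. The limit system has solution space $\II_{Z'}\oplus\II_{Z''}$. Hence $\dim\II_Z\leq\dim\II_{Z'}+\dim\II_{Z''}$, while the virtual dimensions add up.
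\end{proof}

Splitting preserves $b$ and $u$. When these are fixed, we denote a plain configuration by $(a,s)$, and we write a splitting with $\kappa=0$ as $(a,s)=(a',s')+(a'',s'')$.

\subsection{Specializing to a hyperplane}

\begin{lemma}\label{lem:hyperplane}
Let $c=s-a$ satisfy $1\leq c\leq b-3$, and let $f\geq n$. If $\bar Z=Z(a,b-1,s,f-n)$ and $Z(a,b-1,s,f-n+1)$ are non-defective, then so is $Z=Z(a,b,s,f)$.
\end{lemma}
\begin{proof}
Realize $\bar Z$ in a hyperplane $\bar V\subset V$, with double points $(x_i,p_i)$. Its virtual dimension is $v+c$. Let $z\in\bar V$ be general. By the hypotheses, the functionals $h\mapsto h_x(z,z)$, $x\in U$, have rank $\min\{a,\dim\II_{\bar Z}\}$ on $\II_{\bar Z}$. The $x_i$ span $U$. So, after renumbering, the equations
\begin{equation}\label{eq:forced}
h_{x_i}(z,z)=0\qquad(1\leq i\leq c)
\end{equation}
define a subspace of $\II_{\bar Z}$ of dimension $v^+$.

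Choose $p\notin\bar V$. Place the remaining $n$ fibres over $p$, over $p+z$, over $p+p_i-z$ for $i\leq c$, and over $n-c-2$ general points. These points span a hyperplane $\{\ell=0\}$ containing no $p_i$ with $i>c$.

Let $h$ satisfy all the conditions. For $i\leq c$, the quadric $h_{x_i}$ is a cone with vertex $p_i$, so it contains $p-z$ as well as $p$ and $p+z$. Hence \eqref{eq:forced} holds. If $h$ vanishes on $\bar V=\{y=0\}$, then $h_x=\mu(x)y\ell$ for a linear form $\mu$, and the last $a$ double points force $\mu=0$. Thus restriction to $\bar V$ is injective, and $\dim\II_Z\leq v^+$.
\end{proof}

\subsection{Specializing to codimension two}

This is our main reduction. In it, $t$ double points and $r-t$ fibres stay off a subspace of codimension two, $w$ of their conditions are moved onto the subspace, and $|k_1|$ twins or chords are removed.

\begin{prop}\label{prop:peel}
Let $Z=Z(a,b,s,f;k)$. Let $t,r,w,k_1$ be integers with
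\[
2\leq t\leq a,\quad \max\{t,3\}\leq r\leq b,\quad r-t\leq f,\quad s\geq a+t,\quad w\geq0,
\]
and with $k_1$ between $0$ and $k$. Put
\[
\bar Z=Z(a,b-2,s-t,f-r+t;k-k_1),\qquad e=(a-t)(b-3)-d+k_1-a(r-a)+w .
\]
Assume the following.
\begin{enumerate}[label={\textup{(R\arabic*)}}]
\item Either $e=0$, or $k=0$ and $v\leq e\leq0$.
\item If $t<a$, then $r\geq5$ and $k_1=k$.
\item One of the following holds:
\begin{enumerate}
\item $w\leq\min\{t,r-3\}$;
\item $3+k^+\leq t<a$, $t<w\leq r-3$, and $Z(a-1,b-2,s-t,f-r+t)$ is non-defective;
\item $k=0$, $t=a\geq5$, $r-3<w<a$, and $Z(a,b-2,s-t,f-r+t+1)$ is non-defective.
\end{enumerate}
\item If $k>0$, then $k_1=\min\{k,t\}$, $r<b$ and $s\geq a+t+2k-k_1-1$.

If $k<0$, then $|k_1|\leq\min\{r-t,\ t(b-r)\}$ and $f\geq r-t+2|k|-|k_1|$.
\end{enumerate}
If $\bar Z$ is non-defective, then so is $Z$.
\end{prop}

\begin{proof}
A direct count shows that $\bar Z$ has virtual dimension $\bar v=v-e+w$. By (R1), it is enough to prove $\dim\II_Z\leq(\bar v-w)^+$.

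\smallskip\noindent\emph{Step 1: the specialization.}
Write $V=A\oplus\bar V$ with $\dim A=2$. Select $t$ double points and $r-t$ fibres, and call them \emph{outer}. Among them we include one member from each of $|k_1|$ twins or chords, and no other members of twins or chords. This is possible by (R4). All other points are \emph{inner}: their second coordinates are general in $\bar V$.

Partition the outer points into \emph{clusters}, and give each cluster its own general \emph{direction} $\alpha\in A$. An \emph{ordinary} outer point has second coordinate $\alpha+\beta$, with its own general $\beta\in\bar V$. A \emph{differential} point is an outer double point that forms a cluster by itself and has second coordinate $\beta+\epsilon^2\alpha$. According to the case of (R3), we use:
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $w$ differential points;
\item $t-3$ differential points, and three clusters that contain one double point each and share $w-t+3\geq4$ fibres as evenly as possible;
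\item $\pi=w-r+3\in\{1,2\}$ clusters of two double points, and $w-2\pi$ differential points.
\end{enumerate}
The outer points not mentioned are ordinary and form clusters by themselves. In each case there are at least three ordinary clusters.

Let $x_1,\dots,x_t$ be the first coordinates of the outer double points. Put $w_i=1$ if the $i$-th of them is differential. Otherwise let $w_i$ be the number of other points in its cluster. Then $\sum w_i=w$. Number the points so that $w_1\geq\dots\geq w_t$. If $k_1>0$, let the outer members of twins be the first $k_1$ points in case (a), and differential points in case (b). The outer ends of chords will be chosen in Step 4.

\smallskip\noindent\emph{Step 2: the limit.}
Write $h=\epsilon^3h^0+h^1+h^2$, where $h^0$, $h^1$, $h^2$ take values in $\Sym^2\bar V^*$, $A^*\otimes\bar V^*$, $\Sym^2A^*$ respectively. We list equations that hold for $\epsilon\neq0$ and pass to their limits as $\epsilon\to0$.

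If a double point $(x_i,\alpha+\beta)$ shares its cluster with $\alpha+\beta'$, then the quadric $h_{x_i}$ contains the line joining the two points. Hence $h^0_{x_i}(z,z)=0$ for $z=\beta-\beta'$. At a differential point $(x_i,p)$ with $p=\beta+\epsilon^2\alpha$, we have
\[
0=h_{x_i}(p,\beta-\epsilon^2\alpha)=\epsilon^3h^0_{x_i}(\beta,\beta)-\epsilon^4h^2_{x_i}(\alpha,\alpha).
\]
In the limit this gives $h^0_{x_i}(z,z)=0$ for $z=\beta$. Together with the inner points, these equations form the following system.

\begin{enumerate}[label={\textup{(T)}}]
\item The form $h^0$ lies in $\II_{\bar Z}$, and for each $i$ it satisfies $h^0_{x_i}(z,z)=0$ at $w_i$ points $z\in\bar V$. These points are general and independent, except that in case (c) the two double points of a cluster share their point $z$.
\end{enumerate}

The limit equations for $Q=h^1+h^2$ form a second system.

\begin{enumerate}[label={\textup{(N)}}]
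\item The ordinary outer points impose their usual conditions on $Q$. A differential point imposes $h^1_x(\alpha,\beta)=0$ for all $x$, together with $h^1_{x_i}(\alpha,\bar V)=0$ and $h^1_{x_i}(A,\beta)=0$. An inner double point $(x,p)$ imposes $h^1_x(A,p)=0$. A chord with ends $\alpha+\beta$ and $p\in\bar V$ imposes $h^1_\xi(\alpha,p)=0$.
\end{enumerate}

By semicontinuity, it suffices to show that (T) has a solution space of dimension $(\bar v-w)^+$ and that (N) has only the zero solution. Both are open conditions on an irreducible space of parameters, so we may check them separately.

\smallskip\noindent\emph{Step 3: the system \textup{(T)}.}
We may assume $\bar v>0$. We impose the $w$ equations in turn, and denote the current solution space by $W$. An equation with a new general point $z$ lowers $\dim W$ unless $h_{x_i}=0$ for all $h\in W$.

In case (c), start with the $2\pi\leq a$ equations coming from clusters, and specialize their points to a single general $z$. By hypothesis, the map $h\mapsto(x\mapsto h_x(z,z))$ from $\II_{\bar Z}$ to $U^*$ has maximal rank. Since the $x_i$ are general, so do these equations.

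If $k>0$, start with the equations coming from twins. Each twin gives at most one, and its $x_i$ is the first coordinate of a double point of $\bar Z$. By (R4), at least $a-1$ inner double points belong to no twin of $Z$. At the current stage, each of them plays the same role in the definition of $W$ as the inner point with first coordinate $x_i$. So if $h_{x_i}=0$ on $W$ for general data, the same holds for $a$ independent vectors of $U$, and $W=0$.

For every remaining equation, $x_i$ is general and independent of $\bar Z$. If $w_i=1$, the equation therefore lowers $\dim W$ unless $W=0$. The values $w_i>1$ occur only in case (b), where $\bar Z$ is plain. The kernel of $h\mapsto h_{x_i}$ on $\II_{\bar Z}$ is the solution space of the configuration named in (b). Hence this map has rank $\min\{\bar v,\bar u\}$, where $\bar u$ is the number $u$ of $\bar Z$. From $\bar v>0$ and $s-t\geq a$ we get $\bar u>b-3\geq w$. So the map vanishes on no non-zero subspace of codimension less than $w$. Thus the $w$ equations have maximal rank.

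\smallskip\noindent\emph{Step 4: the system \textup{(N)}.}
Extend $x_1,\dots,x_t$ to a basis of $U$, and write $Q_i=Q_{x_i}$ and $h^1_i=h^1_{x_i}$. The outer points constrain each $Q_i$ separately. The ordinary outer points and the vectors $\beta$ of the differential points are $r$ independent vectors of $V$. Since there are three ordinary clusters, $h_i^1=0$ implies $Q_i=0$.

Let $i\leq t$, and let $y_i\in A^*$ vanish on the direction of the $i$-th point. If that point is ordinary, then $Q_i=y_i\ell$, where $\ell$ vanishes at the point itself and at those of the $r$ vectors that lie outside its cluster. If it is differential, then its own conditions leave a space of dimension $b$. This space contains all $y_i\ell$ with $\ell(\beta)=0$, so the other $r-1$ outer points impose independent conditions on it. In both cases $Q_i$ ranges over a space $W_i$ with
\[
\dim W_i=b-r+w_i,\qquad h^1_i\in y_i\otimes\bar V^* .
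\]

The inner member $(x_i,p)$ of each of the $k_1^+$ separated twins lowers $\dim W_i$ by one. If $k_1<0$, specialize the vectors $\xi$ of the $|k_1|$ chords to $x_1,x_2,\dots,x_t,x_1,\dots$ in cyclic order. A chord with $\xi=x_i$ lowers $\dim W_i$ by one, provided that its outer end is not in the cluster of the $i$-th point; recall that $|k_1|\leq t(b-r)$. This proviso matters only in case (b). There $r-t\geq4$, each $x_i$ is used at most $\ceil{(r-t)/3}$ times, and each cluster has at most that many fibres. As $2\ceil{(r-t)/3}\leq r-t$, suitable distinct outer ends exist by Hall's theorem.

Now let $i>t$ and put $\rho=\ceil{(r-3)/2}$. Give $b-2-\rho\geq1$ inner double points the first coordinate $x_i$. Then $Q_i$ descends to $A\oplus\ce^\rho$. We claim that the space $W_i$ of such $Q_i$ through the outer points is zero for odd $r$, and that for even $r$ it is spanned by a form with $h^1_i$ of rank two.

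To check the claim, specialize three ordinary points from different clusters into $A$; in case (b), take the three ordinary double points. This kills $h^2_{x_i}$. Each of the other $r-3\geq2$ points imposes $h_i^1(\alpha,\beta)=0$, and no cluster contains more than half of them. So they can be divided into pairs, and one triple if $r$ is even, with distinct directions within each group. Give each pair its own basis vector of $\ce^\rho$ as $\beta$. Give the triple the two remaining basis vectors and their sum. The pairs kill their columns of $h^1_i$, and the triple leaves the multiples of an invertible $2\times2$ matrix. This proves the claim. For different $i>t$ the resulting forms $h^1_i$ are not proportional, because they have different general points in their kernels.

Represent each current space $W_i$ by $\dim W_i$ tokens. Colour the tokens by clusters for $i\leq t$, and with a new colour for each $i>t$. Let $N$ be the number of tokens, and let $P$ be the number of inner double points not yet used. Then
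\[
N-2P=t(b-r)+(a-t)(2b-1-r)+w+k_1-2(s-t)=e\leq0 .
\]
In particular, there were enough inner points for the choices above.

No colour occurs more than $\ceil{N/2}$ times. Indeed, in cases (a) and (b) the two largest of the numbers $\dim W_i$, $i\leq t$, differ by at most one. In case (c) a largest colour has $2(b-r)+2$ tokens, and the others have at least $3(b-r)+1$ together. List the tokens colour by colour, and match the $j$-th with the $(j+\ceil{N/2})$-th. Matched tokens then have different colours.

For a matched pair from $W_i$ and $W_{i'}$, place an inner double point at $(x_i+x_{i'},p)$ with $p$ general. It imposes $h^1_i(\cdot,p)+h^1_{i'}(\cdot,p)=0$ in $A^*$. The two summands are confined to different lines of $A^*$, so both vanish. Thus $\dim W_i$ and $\dim W_{i'}$ each drop by one. If $N$ is odd, one more point removes the last token. Hence (N) has only the zero solution.

It remains to respect the twins with two inner members, whose first coordinates must agree. If there are any, then $t=a$, we are in case (a), and $N=2P$. Our matching involves at most $a$ different pairs $\{i,i'\}$, because the list has at most $a-1$ changes of colour. By (R4), $P\geq2(k-k_1)+a-1$. So the $P$ points contain at least $k-k_1$ disjoint couples with equal first coordinates, and we let these be the twins.
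\end{proof}

We will mostly use the following \emph{standard choice}. Given $j\geq0$ and $k_1$, put $g=j(b-3)-d+k_1$. If $g\geq2$, take
\begin{equation}\label{eq:standard}
t=a-j,\qquad r=a+\ceil{g/a},\qquad w=a\ceil{g/a}-g .
\end{equation}
Then $e=0$ and $w\leq\min\{a-1,r-3\}$, so (R3a) holds if $j\leq1$. For $j=0$ we have
\begin{equation}\label{eq:r}
r=b+2-\floor{(2s-k_1)/a},
\end{equation}
which is less than $b$ if $s\geq2a$ and $k_1\leq a$. Note also that $\bar Z$ has the same excess as $Z$ whenever $t=a$.

\section{Induction strategy for $\OO(1,2)$}\label{sec:strategy}

Call a plain configuration with $s>a$ \emph{excluded} if
\begin{itemize}
\item $a=3$, $d\geq-1$ and $f\leq b/2$, or
\item it is $Z(4,4,5,1)$ or $Z(5,4,6,0)$.
\end{itemize}
The last two have positive excess. We will deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:general}
Every plain configuration with $s\geq a\geq2$ that is not excluded is non-defective.
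\end{theorem}

\subsection{The case $u<2n$}

\begin{prop}\label{prop:smallu}
A plain configuration with $s\geq a\geq1$ and $u<2n$ is non-defective, except possibly when $b=4$ and $(a,s,f)$ is $(3,5,0)$, $(3,4,2)$, $(4,5,1)$ or $(5,6,0)$.
\end{prop}
\begin{proof}
We use induction on $b$ and then on $a$. By Lemma~\ref{lem:basic}, we may assume $n<u<2n$, and then all $(a,s)$ with $s\leq a$ are non-defective. Two double points impose $2b-1$ conditions on quadrics, so the solution space of $(1,2)$ has dimension $(u-2n+1)^+=0$. By splitting, $\II_Z=0$ whenever $s\geq2a$. So let $c=s-a$ satisfy $0<c<a$.

Suppose first that $u=2n-1$ and $c\leq n-1$, and that $c=1$ or $b\geq5$. Apply Lemma~\ref{lem:split} with $a'=\kappa=c$ and $s'=2c$. Then $Z'$ decomposes into $c$ copies of $(1,2)$, so it has no non-zero solutions, and its virtual dimension is $0$. In $Z''$, the first coordinates of the double points form a basis of $U''$. Set all vectors $\xi$ equal to one of them. After projecting from the corresponding point, the chords become $c$ general lines in $\pe^{n-1}$. They impose independent conditions on quadrics. This is obvious for $c=1$. For $n\geq4$ it holds because $3c\leq\binom{n+1}2$ and general lines in a projective space of dimension at least three have maximal rank \cite{hh}. All other conditions are general simple points. So $Z''$, and hence $Z$, is non-defective.

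For $b=3$, the only case is $(2,3)$ with $u=3$, which we have just treated. For $b=4$, we have shown that $(2,3)$ has a one-dimensional solution space when $u=5$. Hence it has no non-zero solutions when $u=4$. The other cases to be proved with $b=4$ are $(3,4)$ and $(4,5)$ for $u=5$, and $(3,5)$ and $(4,6)$ for $u=4$. They split into copies of $(2,3)$ and $(1,1)$, or of $(2,3)$ and $(1,2)$, respectively.

Let $b\geq5$. If $a>n$, split off $(n,\min\{s,u\})$. Either this part has virtual dimension $0$, or both parts have positive virtual dimension, so induction applies. We may thus assume $a\leq n$ and $u\leq2n-2$. By Lemma~\ref{lem:basic}(i), we may also assume $v>-n$. Together these give $c\leq n-2$ and $s\leq2n-2$. If $b\geq6$, then
\[
f\geq\binom{n+2}2-4n+4\geq n,
\]
and Lemma~\ref{lem:hyperplane} completes the induction step.

Finally, let $b=5$. For $u=6$, Lemma~\ref{lem:hyperplane} applies to $(2,3)$, which has virtual dimension $0$. Every other case splits into copies of $(2,3)$ and copies of either $(1,1)$ or $(1,2)$.

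For $u=5$, specialize the ten points of $\pe^4$ to the five coordinate points and the points $(1,\theta,\dots,\theta^4)$ with $\theta^5=1$. The quadrics through them have the basis
\[
F_i=y_{i+1}y_{i-1}-y_{i+2}y_{i-2}\qquad(i\in\mathbb Z/5).
\]
Among these quadrics, only the multiples of $F_i$ are singular at the $i$-th coordinate point. Put $a+1\leq5$ double points over coordinate points. Then $h_{x_i}\in\ce F_i$, and the linear relation among the $a+1$ vectors $x_i$ forces $h=0$.
\end{proof}

\subsection{Five configurations with $a=4$}

\begin{lemma}\label{lem:five}
The configuration $Z(4,b,2b-3,f)$ is non-defective when $(b,f)$ is $(6,0)$, $(6,1)$, $(7,0)$, $(8,0)$ or $(9,0)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} with $a'=a''=2$, $s'=b-1$, and $\kappa=1,2,2,3,4$ respectively. The virtual dimensions of $Z'$ and $Z''$ are $5-b-2f+\kappa$ and $4-2f-\kappa$. In each case one of them is zero.

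For $Z'$, take the points $p_1,\dots,p_{b-1}$ and the point $p_b$ of one fibre as a basis of $V$, with dual basis $y_1,\dots,y_b$. These points leave the space $\bigoplus_x x^\perp\otimes W_x$, where $x$ runs over the distinct first coordinates. Here $W_x=\langle y_iy_b\rangle$ for a single point, and $W_x=\langle y_iy_b,y_{i'}y_b,y_iy_{i'}\rangle$ for a twin. Take a fibre over a general point in the span of $p_b$ and of the $p_i$ belonging to two different $x$. It lowers the dimensions of both spaces $W_x$ by one. No $W_x$ has more than half of the total dimension. Matching tokens as in Proposition~\ref{prop:peel}, we see that the remaining fibres have maximal rank.

The configuration $Z''$ has the form $Z(2,b,b-2,f'';-\kappa)$. For such a configuration with $b\geq4$ and $\kappa\geq1$, place everything except two double points and one chord in a subspace $\bar V$ of codimension two. Let the line of that chord meet $\pe\bar V$ at $z$. If $h$ vanishes on $\bar V$, then $h_{x_i}=y_i\ell_i$ for the two outer double points, where $\bar V=\{y_1=y_2=0\}$. Each $\ell_i$ vanishes at the four outer points and at the $b-4$ inner double points, so $h=0$. Therefore the solutions inject into those of $Z(2,b-2,b-4,f''-2;1-\kappa)$, whose virtual dimension is larger by one. Their images satisfy the further general equation $h_\xi(z,z)=0$. So it suffices to prove that the smaller configuration is non-defective.

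Repeating this, we arrive at $Z(2,4,2,3)$, $Z(2,2,0,2)$, $Z(2,3,1,2)$, $Z(2,2,0,1)$ and $Z(2,3,1,2;-1)$ respectively. The first four are covered by Lemma~\ref{lem:basic}(ii). In the last one, $h_{x_1}$ is a conic singular at one point and passing through two others, and $h_\xi$ is a conic containing a line and a point. This gives dimension $1+2=v$.
\end{proof}

\subsection{The hard case}

\begin{prop}\label{prop:hard}
Let $Z(a,b,s,f)$ be hard, and assume that Theorem~\ref{thm:general} holds for all smaller values of $b$. Split $a$ and $s$ as in Lemma~\ref{lem:farey}, and let $1\leq\kappa\leq\delta n/a$. Then the configurations $Z'$ and $Z''$ of Lemma~\ref{lem:split} are non-defective.
\end{prop}

\begin{proof}
Let $Z_1=Z(a_1,b,s_1,f_1;k)$ be the one under consideration, so that $k=\pm\kappa$ and $f_1\geq s_2\geq qa_2\geq\kappa a_2$. Its excess $d_1$ is given by \eqref{eq:d1}. We apply Proposition~\ref{prop:peel} to $Z_1$ with the standard choice \eqref{eq:standard}. The symbols $a,d,\omega,\lambda,q$ continue to refer to the hard configuration.

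\smallskip\noindent\emph{Case 1: $k>0$ and $d_1\leq-1$.}
Take $j=0$ and $k_1=\min\{k,a_1\}$. Then $2\leq g<a_1a_2$ by \eqref{eq:d1}, so $r-t\leq a_2$. The remaining hypotheses of Proposition~\ref{prop:peel} follow from \eqref{eq:r} and the inequalities
\[
f_1\geq ka_2,\qquad s_1\geq a_1+k+\max\{k,a_1-1\}.
\]
These hold by \eqref{eq:kappa}, and they hold again for the reduced configuration if it still has twins. The excess does not change, so we can repeat the step until the configuration is plain. It then has at least $a_1$ double points, and it is not excluded, by $d_1<0$ and \eqref{eq:small}.

\smallskip\noindent\emph{Case 2: $k<0$ and $d_1\leq-3$.}
Take $j=0$ and $k_1=-1$. Then $2\leq g\leq a_1(a_2-1)$, so $1\leq r-t\leq a_2-1$. The inequality $f_1\geq|k|a_2$ gives the bound on $f_1$ in (R4), and the step preserves it. Since $s_1\geq qa_1$, there are enough double points for $q-1$ steps. This suffices if $\delta=1$.

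Let $\delta=2$. If $s\equiv-1\pmod a$, then $d\equiv-2$, so $d\geq2a-2$ and $d_1\geq-2$, contrary to our assumption. Hence $a_1=2$. Now $d_1=4-2\lambda-4/a$ is even and less than $-4$. We may therefore take $k_1=-2$ in the first step if $\kappa\geq2$, as this gives $g\geq4$ and $r-t\geq2$. Since $\kappa\leq q$, again $q-1$ steps suffice. We conclude as in Case 1.

\smallskip\noindent\emph{Estimates for the remaining cases.}
From now on, $d_1\geq0$ if $k>0$, and $d_1\geq-2$ if $k<0$. Then $a_1\geq4$ by \eqref{eq:small}, and so $\zeta\geq-1/2$ and $\omega\geq3/2$. We will use a single step with $k_1=k$ and $t\geq3$. It has $r\geq5$, and $\bar Z$ is not excluded because $a_1\geq4$ and $b-2\geq5$. Alternative (R3b) can only be needed when $j\geq2$. In that case $a_1-1\geq4$, so the configuration named there is not excluded either.

We first show that
\begin{equation}\label{eq:kappa2}
\kappa\leq a_1-2 .
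\end{equation}
If $\delta=1$, then \eqref{eq:lambda} gives $\kappa<\lambda/\omega\leq(2a_1+1)/3\leq a_1-1$. If $\delta=2$, then $a_1=a-2$. Moreover $d\equiv\pm2\pmod a$ and $d\geq3a/2$, so $d\geq2a-2$. Hence $\kappa<2(a-3)\lambda/d<a-3$.

Let $j_0$ be the least $j\geq0$ with $g=j(b-3)-d_1+k\geq2$. For $j=j_0$ we have $g\leq b-2$. We claim that
\begin{equation}\label{eq:j}
j_0<\zeta+2 .
\end{equation}
This is clear if $j_0\leq1$. Otherwise, minimality gives
\begin{equation}\label{eq:minimal}
(j_0-1)(b-3)\leq d_1+1-k<a_1\zeta+\kappa+1 .
\end{equation}
As $\kappa+1\leq b-3$, this shows $\zeta>0$, and it proves \eqref{eq:j} if $a_1\leq b-3$. If $a_1=b-2$, then $a=b$ and $\kappa=1$. The right-hand side is then $(b-3)\zeta+\omega$, and $\omega<b-3$, so \eqref{eq:j} follows again.

Put $\eta=\ceil{(b-2)/a_1}$, and note that $\eta\leq b-1-a_1$. For $j=j_0$ we obtain
\begin{equation}\label{eq:bounds}
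r\leq a_1+\eta<b,\qquad r-t\leq j_0+\eta<b+1-\lambda,\qquad t>\lambda-2 .
\end{equation}

\smallskip\noindent\emph{Case 3: $k>0$ and $d_1\geq0$.}
Take $j=j_0$. There are enough fibres, since $f_1\geq s_2\geq b+2-\lambda-\delta/a>r-t$. There are enough double points by \eqref{eq:kappa}. If $j_0\leq1$, then $t\geq\max\{3,\kappa\}$ by \eqref{eq:kappa2}, and we are done. Let $j_0\geq2$. It remains to show that $t\geq\kappa+3$.

Suppose $\kappa=1$. The first inequality in \eqref{eq:minimal} gives $(a-2)\zeta\geq a-11/3$, so $\omega>5/2$. By \eqref{eq:hard}, $d$ is at most $12$, $17$, $24$ for $a=6,7,8$ respectively. Hence $a\geq8$ and $\lambda\geq5$, where we use \eqref{eq:lambda} for $a\geq9$. Thus $t>3$ by \eqref{eq:bounds}.

Suppose $\kappa\geq2$. Then $b\geq\kappa a/2+1$, so $a_1\leq b-3$. The first inequality in \eqref{eq:minimal} now gives $j_0-1<\zeta$. Hence $\omega>3$ and $t>\lambda-1$, and it suffices to prove $\lambda\geq\kappa+3$. If $a\geq2\kappa+5$, this follows from the last inequality in \eqref{eq:lambda}. If $a\leq2\kappa+4$, the first one gives
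\[
\lambda>\frac{3(\kappa a/2+1)}{a-3}\geq\frac{3(\kappa+1)^2}{2\kappa+1}\geq\kappa+3 .
\]

\smallskip\noindent\emph{Case 4: $k<0$ and $d_1\geq-2$.}
Here $j_0\geq1$ and $s_2>b+2-\lambda$. We need some $j\geq j_0$ for which
\begin{equation}\label{eq:goal}
t\geq3,\qquad \kappa\leq r-t\leq s_2-\kappa,\qquad \kappa\leq t(b-r).
\end{equation}
For $j=j_0$ the first inequality holds. This is clear if $j_0=1$. If $j_0\geq2$, then $\omega>2$, so $a\geq7$ by \eqref{eq:hard}, and hence $t>\lambda-2>2$. Also $2\leq r-t<s_2-1$ by \eqref{eq:bounds}. This settles $\kappa\leq2$.

Let $\kappa\geq3$. We claim that
\begin{equation}\label{eq:K}
2\kappa+\eta\leq b+4-a .
\end{equation}
If $\delta=1$, then $n\geq3a$. The left-hand side is at most $n/3+n/4+1$, and the right-hand side is at least $2n/3+5$. If $\delta=2$, then $n\geq3a/2$, and $a\geq7$ by \eqref{eq:kappa2}. The left-hand side minus the right-hand side is an integer not exceeding
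\[
\frac{4n}a+\frac{n-2}{a-2}+1-(n+5-a).
\]
This expression decreases with $n$. At $n=3a/2$ it equals $(7-a)/2+1/(a-2)<1$, which proves \eqref{eq:K}.

Take the least $j\geq j_0$ with $r-t\geq\kappa$. If $j=j_0$, then $j_0<\omega$ and \eqref{eq:K} give
\[
r-t+\kappa<\omega+\eta+\kappa\leq b+1-\lambda<s_2,\qquad b-r\geq b+2-a-\eta\geq\kappa .
\]
If $j>j_0$, the value of $r-t$ at $j-1$ lies between $j$ and $\kappa-1$. So $2\leq j\leq\kappa-1$, and $t\geq3$ by \eqref{eq:kappa2}. Raising $j$ by one raises $r-t$ by at most $1+\eta$, so $r-t\leq\kappa+\eta$. By \eqref{eq:K},
\[
r-t+\kappa\leq b+4-a\leq s_2,\qquad b-r\geq b-a_1+j-\kappa-\eta\geq\kappa .
\]
In both cases \eqref{eq:goal} holds.
\end{proof}

\subsection{Completing the induction}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on $b$ and then on $a$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:smallu}, we may assume $s>a$ and $u\geq2n$, and also $s<b$ if $a=2$. For $b\leq4$, the only such configurations that are not excluded are $(2,3)$ with $b=4$ and $u\in\{6,7\}$. They follow from the case $u=5$. So let $b\geq5$.

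Suppose $a=3$ and $d\geq-1$, so that $f>b/2$. Replace double points by fibres until $d\in\{-2,-3\}$. The new configuration has $v\leq0$ by \eqref{eq:v}, so it suffices to treat it. We may therefore assume that $d\leq-2$ whenever $a\leq3$.

The operations of Lemma~\ref{lem:basic}(i) do not increase $d$. Applying them, we either reach a case already settled or achieve
\begin{equation}\label{eq:tight}
-n<v<a .
\end{equation}

If $s<2a$, then $v\geq n$, so $a\geq b\geq5$. Split off $(1,1)$; both parts have non-negative virtual dimension, and induction applies.

If $a>b$, split off $(n,\min\{s,u\})$ as in Proposition~\ref{prop:smallu}. The other part has $a-n\geq2$. It either has no double points or has at least $u>b/2$ fibres. So both parts are non-defective, by induction or by Lemma~\ref{lem:basic}(ii).

We are left with $s\geq2a$ and $a\leq b$. If $a\geq4$, then $u\geq2n$ forces $b\geq6$. We may also assume that $Z$ is not one of the configurations of Lemma~\ref{lem:five}. Put $w_0=1$ if $a=4$, and $w_0=a-1$ if $a\geq5$. We apply Proposition~\ref{prop:peel} with $t=a$ in the following cases.
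\begin{itemize}
\item If $d\leq-2$, use the standard choice with $j=0$. By \eqref{eq:v} and \eqref{eq:tight} we have $af\geq-d$, so $f\geq r-t$.
\item If $d=-1$, then $a$ is odd, so $a\geq5$. Also $b\geq a+3$ because $s\geq2a$, and $f\geq1$ by \eqref{eq:v} and \eqref{eq:tight}. Take $r=a+1$ and $w=a-1$, as in (R3c).
\item If $d\geq0$, and if $d\leq w_0$ or $v\leq w_0-d$, take $r=a$ and $w=\min\{d,w_0\}$, as in (R3a) or (R3c). Here $e=w-d$.
\end{itemize}
The configurations to which we reduce have the same $a$ and $d$ as $Z$. So they can be excluded only if $b=6$, $s=2a+1$ and $a\in\{4,5\}$. For $a=5$ this contradicts \eqref{eq:tight}. For $a=4$, \eqref{eq:tight} gives $f\leq1$, which is covered by Lemma~\ref{lem:five}.

There remains the case $d>w_0$, $v>w_0-d$. If $a=4$, then $d$ is even, and \eqref{eq:v} gives $d(b+1)\leq20-8f$. Hence $d=2$, $f=0$ and $b\leq9$, which is again covered by Lemma~\ref{lem:five}. If $a\geq5$, then $d\geq a$, and $v\geq a-d$ together with \eqref{eq:v} gives \eqref{eq:hard}. For $a=5$ this forces $d=5$, since $d\equiv b+1\pmod2$.

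Suppose that $\gcd(a,s)>1$. Then $(a,s)$ is a sum of two integer vectors proportional to it, with first entries at least $2$. Their virtual dimensions are positive multiples of $v$. A part with first entry $3$ has excess $3(3-\lambda)<-2$. Thus neither part is excluded, and Lemma~\ref{lem:split} applies.

Suppose that $\gcd(a,s)=1$. Since $d\equiv2s\pmod a$, we have $d>a$. Hence $a\geq6$, and $u\geq2n$ forces $b\geq7$. So $Z$ is hard. Split it as in Lemma~\ref{lem:farey}, and put
\[
v'=a'u-s'n=\frac{a'v-\delta n}a,\qquad v''=a''u-s''n=\frac{a''v+\delta n}a .
\]
If $v'\geq0$ or $v''\leq0$, the two numbers do not have opposite signs. Then Lemma~\ref{lem:split} applies with $\kappa=0$, because neither part is excluded by \eqref{eq:small}. Otherwise, take $\kappa=\min\{-v',v''\}$. Then $1\leq\kappa\leq\delta n/a$, and one of $Z'$, $Z''$ has virtual dimension $0$. Both are non-defective by Proposition~\ref{prop:hard}, and therefore so is $Z$.
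\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rank}]
For $m\leq2$, the defective cases are exactly those in (ii), by \cite[Corollary 1.4]{ab} and \cite[Section 4]{ottaviani}. Let $m\geq3$, and consider $Z(m+1,n+1,s,0)$.

If $s\leq a$, Lemma~\ref{lem:basic}(ii) shows that it is defective exactly when $s<a$ and $0<u<n$. This is (i). If $s>a$, Theorem~\ref{thm:general} leaves only $Z(5,4,6,0)$, which is (iii). That case is defective for the following known reason \cite{cc}. Six general points of $\pe^3$ lie on a twisted cubic. The maps from $U$ to the net of quadrics containing the cubic form a space of dimension $15$, on which each double point imposes at most two conditions. So $\dim\II_Z\geq3$, while $v=2$.

The generic rank is the least $s$ with $\II_Z=0$. It is read off from the theorem and Lemma~\ref{lem:basic}(ii).
\end{proof}

\end{document}
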